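\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{fct}[thm]{Fact}
\renewcommand\qedsymbol{$\boldsymbol{\dashv}$}
\newcommand\N{\mathbb N}
\newcommand\X{\mathfrak X}
\newcommand\cC{\mathcal C}
\newcommand\eps{\varepsilon}
\newcommand\supp{\operatorname{supp}}
\newcommand\ran{\operatorname{ran}}
\newcommand\Lim{\operatorname{Lim}}

\begin{document}
\begin{center}
{\large\bf ON UNIVERSALITY FOR ASYMPTOTIC MODELS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\medskip

{\small {\bf Keywords:} asymptotic models, spreading models, Ramsey's Theorem, hereditarily indecomposable spaces, saturation under constraints.}

{\small {\bf 2020 Mathematics Subject Classification:} {\bf 46B06 46B03} 46B45 46B25 05D10}

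\section*{Abstract}

Halbeisen and Odell proved that every normalized bimonotone basic sequence is an asymptotic model of $c_0$, and asked whether a space with this property must contain $c_0$. We show that a separable space with the property has $c_0$ as a quotient, but need not contain $c_0$, even if all of its infinite dimensional subspaces have the property. Our example is a hereditarily indecomposable separable dual space, and every normalized bimonotone basic sequence is isometrically an asymptotic model of each of its infinite dimensional subspaces. We also answer a second question of Halbeisen and Odell by giving a space from which no finite chain of asymptotic models leads to $c_0$ or $\ell_p$.

\setcounter{section}{-1}
\section{Introduction}

A recurring question in Banach space theory is how much the asymptotic behavior of sequences in a space says about its subspaces. The spreading models of Brunel and Sucheston \cite{BS} record the behavior of one sequence. The asymptotic models of Halbeisen and Odell \cite{HO} record the joint behavior of infinitely many, and they carry more information. For example, a separable space not containing $\ell_1$ is asymptotic $c_0$ as soon as all asymptotic models of its weakly null arrays are equivalent to the unit vector basis of $c_0$ \cite{FOSZ}. The analogue for $\ell_p$ is false \cite{AGMM}.

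Once arbitrary basic arrays are allowed, $c_0$ stands apart in another way. Let us call a space {\bf universal} if every normalized bimonotone basic sequence is $1$-equivalent to one of its asymptotic models. By \cite[Proposition 3.8]{HO}, $c_0$ is universal, although up to equivalence it has only two spreading models. Problem (5.2.7) of \cite{HO} asks whether every universal space contains $c_0$. (We use the numbering of the arXiv version of \cite{HO}.)

We show that the answer is positive for quotients and negative for subspaces. The negative answer holds in a hereditary form: we construct a space $\X$ with a boundedly complete basis, {\it every\/} infinite dimensional subspace of which is universal. So no subspace of $\X$ is reflexive or isomorphic to $c_0$ or $\ell_1$, as in the space of Gowers \cite{G}. In fact $\X$ is hereditarily indecomposable, and each of its infinite dimensional subspaces maps onto $c_0$.

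There are two earlier hereditary universality theorems of this kind. Odell and Schlumprecht \cite{OS00} built a space in which every finite monotone basis is block finitely represented in every block basis. Argyros and Motakis \cite{AM1} built one in which every subspace admits every unconditional spreading sequence as a spreading model. Both spaces are reflexive, so their asymptotic models are all unconditional. On the conditional side, $C(\omega^\omega)$ admits all spreading sequences as spreading models \cite{AMS}, and there is a hereditarily indecomposable space in which every subspace admits the summing basis \cite{AM2}. The sequences we have to realize are infinite, conditional and not spreading, and we realize them isometrically.

Our construction uses saturation under constraints \cite{OS95,OS00,AM1,AM2}, coding \cite{MR,GM}, and special functionals of unbounded length together with their $\ell_2$-combinations \cite{G}. Two features are particular to it. The special functionals are the coordinates of operators into $c_0$, somewhat as in Lindenstrauss's construction \cite{L}. Also, special functionals may be combined only if their codes have already separated at the point where they begin to act. These combinations suffice to exclude $\ell_1$, yet they are too few to disturb the $c_0$ behavior we need.

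Section 1 contains the positive result. In Section 2 we state the main theorem and define $\X$. Section 3 contains the estimates, and Section 4 completes the proof. Section 5 is independent of these and answers Problem (5.2.5) of \cite{HO}, on chains of asymptotic models. Section 6 lists some open problems.

Let $\omega=\{0,1,2,\ldots\}$ and $\N=\{1,2,\ldots\}$. All spaces are real, and a {\bf subspace} is closed and infinite dimensional. A basis is {\bf bimonotone} if all projections onto intervals have norm at most one. An array $(x_i^n)_{n,i\in\omega}$ of unit vectors is {\bf basic} if, for some $K$, its rows $(x_i^n)_i$ and all sequences $(x^n_{i_n})_{n<m}$ with $m\le i_0<\dots<i_{m-1}$ are $K$-basic. It {\bf generates} the {\bf asymptotic model} $(e_n)_{n\in\omega}$ if for all $m$ and all scalars $(a_n)_{n<m}$,
$$\Big\|\sum_{n<m}a_nx^n_{i_n}\Big\|\longrightarrow\Big\|\sum_{n<m}a_ne_n\Big\|\qquad(i_0<\dots<i_{m-1},\ i_0\to\infty).$$
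Up to passing to a subarray, this is the definition in \cite{HO}. A space is {\bf hereditarily indecomposable} if no two of its subspaces form a topological direct sum.

We write $(d_i)_{i\in\N}$ for the unit vectors of $c_{00}$, and $f(x)$ for the scalar product of $f,x\in c_{00}$. The smallest interval containing $\supp x$ is $\ran x$, the restriction of $x$ to a set $E$ is $Ex$, and $x<y$ means $\max\supp x<\min\supp y$. A {\bf block subspace} is the linear span of a block sequence. For other notation see \cite{LT}.

\section{Universality and Quotients}

Let $(x_i^n)$ generate the asymptotic model $(e_n)$ of $X$. Fix a free ultrafilter on $\omega$ and let $\xi_n\in X^{**}$ be the weak$^*$ limit of the $n$th row along it. The following lemma extends the argument of \cite{HO} that weakly null arrays generate unconditional models.

\begin{lem}\label{lem:bidual}
For all scalars $(a_n)_{n<m}$ and all $q<m$,
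$$\Big\|\sum a_n\xi_n\Big\|\le\Big\|\sum a_ne_n\Big\|\quad\text{and}\quad
\Big\|\sum_{n\ne q}a_ne_n\Big\|\le\Big\|\sum a_ne_n\Big\|+|a_q|\,\|\xi_q\|.$$
\end{lem}

\begin{proof}
The first inequality follows by taking iterated weak$^*$ limits. For the second, let $\eps>0$ and fix large $i_0<\dots<i_{q-1}$. By the Hahn--Banach Theorem, the convex hull of any tail of the $q$th row contains a vector of norm less than $\|\xi_q\|+\eps$. Choose such a vector $\sum_l\lambda_lx_l^q$, with all $l$ large and beyond $i_{q-1}$. Then choose $i_{q+1}<\dots<i_{m-1}$ beyond all these $l$. Each vector $a_qx_l^q+\sum_{n\ne q}a_nx^n_{i_n}$ has norm at most $\|\sum a_ne_n\|+\eps$, and the norm of $\sum_{n\ne q}a_nx^n_{i_n}$ is within $\eps$ of $\|\sum_{n\ne q}a_ne_n\|$. Now average with the weights $\lambda_l$.
\end{proof}

Let $S_N$ be $\mathbb R^{2N}$ with the norm $\max_I|\sum_{i\in I}a_i|$, where $I$ ranges over intervals. The natural basis $(s_n)$ of $(\sum_NS_N)_{c_0}$ is normalized and bimonotone.

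\begin{thm}\label{thm:quotient}
If a separable space $X$ has an asymptotic model equivalent to $(s_n)$, then $c_0$ is isomorphic to a quotient of $X$. In particular, this holds if $X$ is universal.
\end{thm}

\begin{proof}
Let $(e_n)$ be the model, and let $K$ be such that $(e_n)$ and $(s_n)$ $K$-dominate each other. The alternating sum of the $2N$ vectors $e_n$ corresponding to $S_N$ has norm at most $K$. If we delete its $N$ negative terms, what remains has norm at least $N/K$. Delete them one at a time and apply Lemma \ref{lem:bidual}. For $N\ge2K^2$ this gives an index $q_N$ in the $N$th block with $\|\xi_{q_N}\|\ge1/(2K)$.

By the same lemma, $(\xi_{q_N})$ is dominated by the unit vector basis of $c_0$. By the theorems of Bessaga and Pe{\l}czy\'nski, $X^{**}$ contains $c_0$, and so $X^*$ contains $\ell_1$. A separable space whose dual contains $\ell_1$ has $c_0$ as a quotient \cite{JR}. (All three results are in \cite[Section 2.e]{LT}.)
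\end{proof}

\section{The Space $\X$}

\begin{thm}\label{thm:main}
There is a hereditarily indecomposable Banach space $\X$ with a boundedly complete bimonotone basis such that every normalized bimonotone basic sequence is $1$-equivalent to an asymptotic model of every subspace of $\X$. In particular, $\X$ is a separable dual space and does not contain $c_0$.
\end{thm}

Put $m_j=2^{4^j}$ for $j\in\N$. Then
$$m_{j+1}=m_j^4,\qquad\sum_j\frac1{m_j}<\frac1{15},\qquad\sum_{i>j}\frac1{m_i}\le\frac2{m_j^4},\qquad\sum_{i<j}m_i\le2m_j^{1/4}.$$
Let $(v_i)_{i\in\N}$ list the finitely supported rational vectors in the unit ball of $c_0$, each infinitely often, with $\supp v_i\subseteq[1,i]$. Partition $\N$ into intervals $B_1<B_2<\cdots$ with $|B_i|=i$, and put $u_k=v_i$ for $k\in B_i$. Note that $\supp u_k\subseteq[1,k]$.

Consider all finite, possibly empty, sequences $\sigma=((g_k,j_k))_{k\le l}$, where the $g_k$ are non-zero rational elements of $c_{00}$ and $j_k\in\N$. Assign to them pairwise disjoint infinite sets $L(\sigma)\subseteq\N$ such that $\min L(\sigma)$ exceeds every $j_k$ and every $\max\supp g_k$. We call $\sigma$ {\bf coded} if $g_1<\dots<g_l$ and $j_k\in L\big(((g_i,j_i))_{i<k}\big)$ for all $k\le l$. The $j_k$ are its {\bf weights}. For $\tau\in\N$, the {\bf class} of $\sigma$ at $\tau$ is its largest weight not exceeding $\tau$, or $0$ if there is none.

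\begin{fct}\label{fct:code}
In a coded sequence the weights increase strictly, and the number $j_k$ determines $k$ and $((g_i,j_i))_{i<k}$. If $\max\supp g_k>\tau$, then all later weights exceed $\tau$, so the class at $\tau$ is determined by $j_k$ and $\tau$.
\end{fct}

Given $W\subseteq c_{00}$, an {\bf average of size $s$} is a vector $\frac1s(f_1+\dots+f_d)$, where $d\le s$ and $f_1<\dots<f_d$ belong to $W$. Let $W_j$ be the set of all vectors
$$\frac1{m_j}(\alpha_1+\dots+\alpha_d),\qquad0\le d\le m_j^2,$$
where $\alpha_1<\dots<\alpha_d$ are non-zero averages and the size of $\alpha_{r+1}$ is at least $\max\supp\alpha_r$. We let $W$ be the smallest subset of $c_{00}$ containing the following.
\begin{itemize}
\item[(i)] The vectors $\pm d_i$.
\item[(ii)] The {\bf weighted functionals}, that is, the elements of $\bigcup_jW_j$.
\item[(iii)] The {\bf special functionals}
$$\varphi=\pm E\sum_{k\le l}u_k(\nu)g_k,$$
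where $((g_k,j_k))_{k\le l}$ is coded, $g_k\in W_{j_k}$, $\nu\in\N$, and $E$ is an interval. We call $\varphi$ a {\bf $(\tau,a)$-functional} if $E\subseteq(\tau,\infty)$ and the coded sequence has class $a$ at $\tau$.
\item[(iv)] The {\bf combinations} $\sum_{a\in A}c_a\varphi_a$, where $\tau\in\N$, $A\subseteq\{0,\dots,\tau\}$, each $\varphi_a$ is a $(\tau,a)$-functional, and the $c_a$ are rational with $\sum c_a^2\le\frac14$.
\end{itemize}
We always consider an element of $W$ together with the data that produced it. By induction, $W$ and each $W_j$ consist of rational vectors, are symmetric, and are closed under restriction to intervals.

Every $f$ of type (ii), (iii) or (iv) is a finite sum
\begin{equation}\label{eq:comp}
f=\sum_jh_j,\qquad h_j\in[-1,1]\cdot W_j,
\end{equation}
of its {\bf components}. For type (iv) this follows from Fact \ref{fct:code}: a given weight contributes a non-zero term to at most one $\varphi_a$. By induction, $\|f\|_\infty\le1$ for $f\in W$ and $\|h\|_\infty\le1/m_j$ for $h\in W_j$.

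Let $\X$ be the completion of $c_{00}$ under $\|x\|=\sup_{f\in W}f(x)$. Then $(d_i)$ is a normalized bimonotone basis of $\X$. For $x\in c_{00}$ put
\begin{align*}
|x|_s&=\sup\{\alpha(x):\alpha\text{ is an average of size at least }s\},\\
\mu_{\tau,a}(x)&=\sup\big(\{0\}\cup\{\varphi(x):\varphi\text{ is a $(\tau,a)$-functional}\}\big).
\end{align*}
The seminorms $|\cdot|_s$ decrease with $s$, are dominated by the norm, and do not increase under restriction to intervals. By (iv),
\begin{equation}\label{eq:mu}
\sum_{a\le\tau}\mu_{\tau,a}(x)^2\le4\|x\|^2.
\end{equation}

For $\theta>0$, a block sequence $(y_t)_{t\in\N}$ is {\bf $\theta$-thick} if $\|y_1\|>\theta$ and $|y_{t+1}|_{\max\supp y_t}>\theta$ for all $t$. This property passes to subsequences.

\begin{lem}\label{lem:easy}
\begin{itemize}
\item[a)] If $x_1<\dots<x_n$, then
$$\Big|\sum x_t\Big|_s\le\Big(1+\frac ns\Big)\max\|x_t\|\quad\text{and}\quad\Big|\sum x_t\Big|_n\ge\frac1n\sum\|x_t\|.$$
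\item[b)] If $(y_t)$ is $\theta$-thick and $|F|=m_j^2$, there is $g\in W_j$, supported in $\bigcup_{t\in F}\ran y_t$, with $g(\sum_{t\in F}y_t)>\theta m_j$.
\end{itemize}
\end{lem}

\begin{proof}
If $\frac1{s'}\sum f_i$ is an average of size $s'\ge s$, there are at most $s'+n$ pairs $(i,t)$ for which $\ran f_i$ meets $\ran x_t$. This gives the first inequality. For the second, average functionals which almost norm the $x_t$ and are supported in their ranges. For b), restrict the averages witnessing thickness to the ranges of the $y_t$, add them, and divide by $m_j$.
\end{proof}

\begin{prp}\label{prp:bc}
The basis of $\X$ is boundedly complete.
\end{prp}

\begin{proof}
Otherwise there is a block sequence $(x_k)$ with bounded partial sums and $\|x_k\|>\theta>0$. Let $y_1=x_1$, and let $y_{t+1}$ be the sum of the next $\max\supp y_t$ terms. By Lemma \ref{lem:easy}\,a), $(y_t)$ is $\theta$-thick. By b), its partial sums are unbounded, a contradiction.
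\end{proof}

\section{Rapid Sequences}

A bounded block sequence $(y_t)_{t\in\N}$ is {\bf thin} if $|y_t|_{\min\supp y_t}\to0$. It is {\bf rapid} if there are integers $0=J_0<J_1<\cdots$ such that for all $t\in\N$,
\begin{itemize}
\item[(R1)] $\max\supp y_t\le J_t<\min\supp y_{t+1}$,
\item[(R2)] $\|y_t\|_{\ell_1}\sum_{j>J_t}1/m_j\le2^{-t}$,
\item[(R3)] $m_{J_t}^2\,|y_{t+1}|_{\min\supp y_{t+1}}\le2^{-t-1}$.
\end{itemize}
Every thin sequence has a rapid subsequence.

Fix a rapid sequence, and call $\Delta_t=(J_{t-1},J_t]$ the {\bf window} of $y_t$. For $f$ as in \eqref{eq:comp} put $f^t=\sum_{j\in\Delta_t}h_j$. If $f$ is special, then $f^t$ is obtained by shrinking the interval $E$. It follows that $f^t\in W$ in all cases. For a finite sum $x=\sum b_ty_t$ put
$$x^{[j]}=\sum_{t:\,j\le J_{t-1}}b_ty_t.$$
Splitting the weights into those in, below and above $\Delta_t$, and using (R2), we get
\begin{equation}\label{eq:split}
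f(x)=\sum_tb_tf^t(y_t)+\sum_jh_j(x^{[j]})+R,\qquad|R|\le\sum_t|b_t|2^{-t}.
\end{equation}
We estimate the second sum first.

\begin{lem}\label{lem:low}
Let $x=\sum b_ty_t\ne0$ and $p=\min\supp x$. For $h\in W_j$ we have $|h(x^{[j]})|\le(\|x\|+\rho_j(x))/m_j$, where
$$\rho_j(x)=\min\Big\{m_j^2|x|_p,\ \sum_t|b_t|\big(|y_t|_p+2^{-t}\big)\Big\}.$$
\end{lem}

\begin{proof}
Write $m_jh=\sum_r\alpha_r$, and note that $x^{[j]}$ is the restriction of $x$ to an interval. The first $\alpha_r$ whose support meets $[p,\infty)$ contributes at most $\|x\|$, and the earlier ones contribute nothing. The remaining averages have size at least $p$, so together they contribute at most $m_j^2|x|_p$.

Alternatively, fix $t$ with $j\le J_{t-1}$. The first of the remaining averages to meet $\supp y_t$ is at most $|y_t|_p$ in absolute value on $y_t$. All later ones have size at least $\min\supp y_t$. By (R3) their total on $y_t$ is at most $2^{-t}$.
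\end{proof}

The first sum in \eqref{eq:split} is controlled by Ramsey's Theorem. The argument descends from the analysis of weakly null sequences in the James tree space \cite{AI}.

\begin{lem}\label{lem:ramsey}
Let $(y_t)$ be rapid with $\|y_t\|\le1$, and let $\eps>0$. Every infinite $M\subseteq\N$ has an infinite subset $M'$ such that for all special $\varphi$, all $n$ and all $t_1<\dots<t_{2n}$ in $M'$,
$$\Big|\sum_{r\le2n}(-1)^r\varphi^{t_r}(y_{t_r})\Big|\le2n\eps+4\max_r|\varphi^{t_r}(y_{t_r})|.$$
\end{lem}

\begin{proof}
Write $\lambda_t(\varphi)=\varphi^t(y_t)\in[-1,1]$. Call a quadruple $t_1<t_2<t_3<t_4$ {\it bad\/} if some special $\varphi$ satisfies
$$\lambda_{t_1}(\varphi)\ne0,\qquad|\lambda_{t_2}(\varphi)-\lambda_{t_3}(\varphi)|\ge\eps,\qquad|\lambda_{t_4}(\varphi)|\ge\eps.$$
If $M'$ has no bad quadruple, then at most two of the $n$ differences $\lambda_{t_{2r}}(\varphi)-\lambda_{t_{2r-1}}(\varphi)$ have absolute value at least $2\eps$, and the lemma follows. By Ramsey's Theorem it remains to exclude an infinite set $M'$ all of whose quadruples are bad.

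Fix $t_1<t_4$ in such a set and put $\tau=J_{t_4-1}$. Let $\Phi$ be the set of special $\varphi$ with $\lambda_{t_1}(\varphi)\ne0$ and $|\lambda_{t_4}(\varphi)|\ge\eps$. Suppose that $\varphi=\pm E\sum u_k(\nu)g_k\in\Phi$ has class $a$ at $\tau$. Since $y_{t_4}$ is supported beyond $\tau$, we have $\mu_{\tau,a}(y_{t_4})\ge\eps$. By \eqref{eq:mu}, the set $A$ of classes that occur has at most $4/\eps^2$ elements. Since $\lambda_{t_1}(\varphi)\ne0$, there is $k$ with $u_k(\nu)\ne0$ and $j_k\le J_{t_1}$. Hence $\nu\le k\le j_k\le J_{t_1}$. Moreover $E$ meets $\supp y_{t_1}$ and $\supp y_{t_4}$, so it contains the supports of all $y_t$ in between.

Let $G$ be the set of $t\in M'$ with $t_1<t<t_4$ and $\Delta_t\cap A=\emptyset$. The last condition removes at most $4/\eps^2$ indices. For $t\in G$,
$$\lambda_t(\varphi)=\pm\sum_{k:\,j_k\in\Delta_t}u_k(\nu)g_k(y_t).$$
Every weight in this sum is at most $\tau$ and differs from $a$, so it precedes $a$. By Fact \ref{fct:code}, the function $t\mapsto\lambda_t(\varphi)$ on $G$ therefore depends only on $a$, $\nu$ and the sign. So $\Phi$ gives rise to at most $8J_{t_1}/\eps^2$ functions from $G$ to $[-1,1]$.

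This bound does not depend on $t_4$, while $|G|\to\infty$ as $t_4\to\infty$. For large $t_4$, the pigeonhole principle gives $t_2<t_3$ in $G$ at which each of these functions takes values less than $\eps$ apart. Then $(t_1,t_2,t_3,t_4)$ is not bad, a contradiction.
\end{proof}

\begin{lem}\label{lem:alt}
Let $(y_t)$ be rapid with $\|y_t\|\le1$, and let $n,T\in\N$. There are $T<t_1<\dots<t_{2n}$ such that $z=\sum_{r\le2n}(-1)^ry_{t_r}$ has the following property. For every $f$ as in \eqref{eq:comp} and every $H\subseteq\N$ containing $(J_T,\infty)$,
\begin{equation}\label{eq:alt}
\Big|\sum_{j\in H}h_j(z)\Big|\le10+\sum_{j\in H}\frac{\|z\|+\rho_j(z)}{m_j}.
\end{equation}
Consequently $\|z\|\le\frac{15}{14}\big(10+\sum_j\rho_j(z)/m_j\big)$.
\end{lem}

\begin{proof}
Choose an infinite $M_0\subseteq(T,\infty)$ which satisfies Lemma \ref{lem:ramsey} for $\eps=1/n$ and along which all limits $\gamma_{\tau,a}=\lim_t\mu_{\tau,a}(y_t)$ exist. By \eqref{eq:mu}, $\sum_a\gamma_{\tau,a}^2\le4$.

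Given $M_{r-1}$, choose $t_{2r-1}<t_{2r}$ in it, and put $\tau_r=J_{t_{2r}}$ and $\eps_r=1/(n(\tau_r+1))$. Then choose an infinite $M_r\subseteq M_{r-1}\cap(t_{2r},\infty)$ which satisfies Lemma \ref{lem:ramsey} for $\eps_r$, and such that
$$\mu_{\tau,a}(y_t)\le\gamma_{\tau,a}+\eps_r\qquad(t\in M_r,\ a\le\tau\le\tau_r).$$

{\sc Claim:} $\big|\sum_{l\le2n}(-1)^lf^{t_l}(y_{t_l})\big|\le9$ for every $f$ as in \eqref{eq:comp}.

If $f$ is weighted, at most one term is non-zero. If $f$ is special, the choice of $M_0$ gives the bound $6$. Let $f=\sum c_a\varphi_a$ be a combination formed at $\tau$. If $\tau\ge\tau_n$, all terms vanish. Otherwise let $r$ be least with $\tau<\tau_r$. The terms with $l\le2r-2$ vanish, and the next two contribute at most $2$. The later indices lie in $M_r$, and $\varphi_a^t$ is a $(\tau,a)$-functional. Hence
$$\Big|\sum_{l>2r}(-1)^l\varphi_a^{t_l}(y_{t_l})\Big|\le2n\eps_r+4(\gamma_{\tau,a}+\eps_r)\le4\gamma_{\tau,a}+\frac6{\tau_r+1}.$$
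We have $\sum|c_a|\gamma_{\tau,a}\le1$ and $\sum|c_a|\le(\tau+1)/2$. So these terms contribute at most $4+3$, which proves the claim.

For $j\notin H$ we have $j\le J_T$, and so $z^{[j]}=z$. Subtract these terms from both sides of \eqref{eq:split}. The claim and Lemma \ref{lem:low} then give \eqref{eq:alt}. For the last assertion take $H=\N$ and note that $\|z\|_\infty\le1$.
\end{proof}

\begin{lem}\label{lem:thick}
Every block subspace contains, for some $\theta>0$, a rapid $\theta$-thick sequence of vectors of norm at most one.
\end{lem}

\begin{proof}
Call a bounded block sequence {\it very thin\/} if $\lim_s\limsup_t|y_t|_s=0$. Such a sequence is thin. A sequence which is not very thin has a $\theta$-thick subsequence for some $\theta>0$. So it suffices to find, in the unit ball of the given block subspace, a thin sequence which is not very thin.

We first find a normalized thin sequence. Start with any normalized block sequence. If it is very thin, we keep it. Otherwise pass to a $\theta$-thick subsequence, and let $x$ be a sum of $m_j^2$ of its terms with $\min\supp x\ge m_j^2$. By Lemma \ref{lem:easy}, $\|x\|>\theta m_j$ and $|x|_{\min\supp x}\le2$. Successive vectors $x/\|x\|$ of this kind, with $j\to\infty$, form a thin sequence.

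Now let $(y_t)$ be normalized and thin. We are done unless it is very thin, and we may assume it is rapid. Given $n$, choose $s$ and $T$ so that $|y_t|_s\le1/(2n^2)$ and $\min\supp y_t\ge s$ for $t>T$. Let $z_n$ be given by Lemma \ref{lem:alt}. Then $|z_n|_{\min\supp z_n}\le1/n$ and $\rho_j(z_n)\le2$ for all $j$. Hence $\|z_n\|\le11$. On the other hand, $|z_n|_{2n}\ge1$ by Lemma \ref{lem:easy}\,a). We can choose the $z_n$ successive, and then $(z_n/11)$ is thin but not very thin.
\end{proof}

\begin{prp}\label{prp:exact}
For every block subspace $Y$ there is $C<\infty$ with the following property. For all $j\ge2$ and $N\in\N$ there are $x\in Y$ and $g\in W_j$ such that
\begin{itemize}
\item[a)] $\min\supp x>N$, $\supp g\subseteq\ran x$, $g(x)=1$ and $\|x\|\le C$;
\item[b)] $|x|_{\min\supp x}\le C/m_j$;
\item[c)] $\big|\sum_{i>J,\,i\ne j}h_i(x)\big|\le C/m_J$ whenever $1\le J<j$ and $f=\sum h_i$ is as in \eqref{eq:comp}.
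\end{itemize}
\end{prp}

\begin{proof}
Take $(y_t)$ and $\theta$ from Lemma \ref{lem:thick}, and put $C=4/\theta$. Let $n=m_j^2$, choose $T$ with $J_T\ge\max\{j,N,2n\}$, and let $z$ be given by Lemma \ref{lem:alt}. By Lemma \ref{lem:easy}\,b), applied to $\{t_2,t_4,\dots,t_{2n}\}$, there is $g\in W_j$ with $\supp g\subseteq\ran z$ and $g(z)>\theta m_j$. Put $x=z/g(z)$.

Since $\min\supp z\ge2n$, Lemma \ref{lem:easy}\,a) gives $|z|_{\min\supp z}\le2$. This proves b). It also gives $\rho_i(z)\le2m_i^2$, while the other bound in the definition of $\rho_i$ gives $\rho_i(z)\le2n+1\le3m_j^2$. Therefore $\rho_j(z)/m_j\le2m_j$ and
$$\sum_{i\ne j}\frac{\rho_i(z)}{m_i}\le2\sum_{i<j}m_i+3m_j^2\sum_{i>j}\frac1{m_i}\le5m_j^{1/4}.$$
By Lemma \ref{lem:alt}, $\|z\|\le\frac{15}{14}(10+5m_j^{1/4}+2m_j)\le4m_j$, which proves a). Finally, apply \eqref{eq:alt} with $H=\{i>J:i\ne j\}$. Since $m_j\ge m_J^4$,
$$\Big|\sum_{i\in H}h_i(x)\Big|\le\frac{10+5m_j^{1/4}+8m_j/m_J^4}{\theta m_j}\le C\Big(\frac3{m_J^3}+\frac2{m_J^4}\Big)\le\frac C{m_J}.\qedhere$$
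\end{proof}

\section{The Asymptotic Models of the Subspaces of $\X$}

For $b=(b_i)\in c_{00}$ put
$$\|b\|_*=\max_I\Big\|\sum_{i\in I}b_iv_i\Big\|_\infty,$$
where $I$ ranges over intervals. The next proposition finds this norm, asymptotically isometrically, in every block subspace.

\begin{prp}\label{prp:key}
Let $(Y_i)_{i\in\N}$ be block subspaces of $\X$, only finitely many of them distinct. There are a bounded block sequence $(w_i)$ with $w_i\in Y_i$ and numbers $\delta_K\to0$ such that for all $b\in c_{00}$ supported in $[K,\infty)$,
$$\|b\|_*\le\Big\|\sum b_iw_i\Big\|\le\|b\|_*+\delta_K\sum|b_i|.$$
\end{prp}

\begin{proof}
Let $C$ satisfy Proposition \ref{prp:exact} for all the $Y_i$, and put $J_0=0$. We choose $j_k$, $x_k$, $g_k$ and $J_k$ inductively. Take $j_k\in L\big(((g_l,j_l))_{l<k}\big)$ with $j_k>\max\{1,J_{k-1}\}$ and, if $k>1$, with $Cm_{J_{k-1}}^2/m_{j_k}\le2^{-k}$. If $k\in B_i$, let $x_k\in Y_i$ and $g_k\in W_{j_k}$ be given by Proposition \ref{prp:exact}, with $\min\supp x_k>J_{k-1}$. Then take $J_k\ge\max\{j_k,\max\supp x_k\}$ so large that (R2) holds.

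The sequence $(x_k)$ is rapid, and $j_k\in\Delta_k$. Each $((g_k,j_k))_{k\le l}$ is coded. Also $g_k(x_k)=1$, and $g_k(x_l)=0$ for $l\ne k$. Put
$$w_i=\frac1i\sum_{k\in B_i}x_k.$$

Let $w=\sum b_iw_i$. Given an interval $I$ and $\nu\in\N$, the special functional $\sum_{i\in I}\sum_{k\in B_i}u_k(\nu)g_k$ takes the value $\sum_{i\in I}b_iv_i(\nu)$ on $w$. This proves the lower estimate.

For the upper estimate we may assume $K\ge2$ and $\sum|b_i|=1$. Below, $o(1)$ denotes a quantity which tends to $0$ as $K\to\infty$, uniformly in $b$ and in the functionals. Write $w=\sum_{k\ge\kappa}\beta_kx_k$, where $\kappa=\min B_K$ and $\beta_k=b_i/i$ for $k\in B_i$. Then $\sum|\beta_k|=1$, $|\beta_k|\le1/K$, $\|w\|\le C$ and $\|w\|_\infty\le C/K$.

Let $p=\min\supp w$, so $p\ge K$. By Lemma \ref{lem:easy}\,a), $|w_i|_p\le C/i+C/p\le2C/K$ for $i\ge K$. Hence $\rho_j(w)\le\min\{2Cm_j^2/K,\,C+1\}$, and so $\sum_j\rho_j(w)/m_j=o(1)$.

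For $f=\sum h_j$ as in \eqref{eq:comp} put $\Lambda(f)=\sum_k\beta_kh_{j_k}(x_k)$. Then
$$f(w)=\Lambda(f)+\sum_jh_j(w^{[j]})+\sum_k\beta_k\sum_{j>J_{k-1},\,j\ne j_k}h_j(x_k).$$
The last sum is $o(1)$ by Proposition \ref{prp:exact}\,c). So Lemma \ref{lem:low} gives
\begin{equation}\label{eq:main}
|f(w)|\le|\Lambda(f)|+\|w\|\sum_{j:\,h_j(w^{[j]})\ne0}\frac1{m_j}+o(1).
\end{equation}
We consider the three types of $f$ in turn.

{\sc Weighted functionals.} Here $|\Lambda(f)|\le C/K$, so $|f(w)|\le\|w\|/15+o(1)$.

{\sc Special functionals.} Let $\varphi=\pm E\sum u_k(\nu)g_k'$. If no $j_k$ with $k\ge\kappa$ is among its weights, then $\Lambda(\varphi)=0$ and $|\varphi(w)|\le\|w\|/15+o(1)$. Otherwise let $q\ge\kappa$ be largest such that $j_q$ is among its weights. By Fact \ref{fct:code}, the coded sequence of $\varphi$ begins with $(g_1,j_1),\dots,(g_{q-1},j_{q-1}),(g_q',j_q)$.

The interval $E$ cuts at most two of the ranges $\ran x_k$. We discard these indices and the index $q$, at a cost of at most $3C/K$. What remains of $\Lambda(\varphi)$ is $\pm\sum_{k\in I'}\beta_ku_k(\nu)$ for an interval $I'$. Now
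$$\sum_{k\in I'}\beta_ku_k=\sum_i\frac{|I'\cap B_i|}{i}\,b_iv_i=\int_0^1\sum_{i\in I_t}b_iv_i\,dt,$$
where each $I_t=\{i:|I'\cap B_i|>ti\}$ is an interval. Hence, for every special $\varphi$,
\begin{equation}\label{eq:Lambda}
|\Lambda(\varphi)|\le\|b\|_*+3C/K.
\end{equation}
In the case at hand, the components of $\varphi$ of weight less than $j_\kappa$ are multiples of $Eg_1,\dots,Eg_{\kappa-1}$, which are supported before $w$. So only weights $j\ge j_\kappa$ occur in the sum in \eqref{eq:main}, and $|\varphi(w)|\le\|b\|_*+o(1)$.

{\sc Combinations.} Let $f=\sum c_a\varphi_a$ be formed at $\tau$. If $\Lambda(\varphi_a)\ne0$, then for some $k$ the component of $\varphi_a$ of weight $j_k$ does not vanish on $x_k$. By Fact \ref{fct:code}, $a$ is the largest of $0,j_1,\dots,j_k$ not exceeding $\tau$. Also $\tau<\max\supp x_k<j_{k+1}$. So $a$ is the largest of all the numbers $0,j_1,j_2,\ldots$ not exceeding $\tau$. Thus $\Lambda(\varphi_a)\ne0$ for at most one $a$. Since $|c_a|\le\frac12$, \eqref{eq:main} and \eqref{eq:Lambda} give $|f(w)|\le\frac12\|b\|_*+\frac1{15}\|w\|+o(1)$.

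Altogether,
$$\|w\|\le\max\Big\{\|b\|_*,\ \tfrac12\|b\|_*+\tfrac1{15}\|w\|\Big\}+o(1),$$
and therefore $\|w\|\le\|b\|_*+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The basis is boundedly complete by Proposition \ref{prp:bc}. Hence $\X$ is a separable dual space and does not contain $c_0$.

Let $Y$ be a subspace of $\X$. There are a normalized block sequence $(z_t)$ and vectors $y_t\in Y$ with $\sum\|z_t-y_t\|<\frac12$. The map $S:z_t\mapsto y_t$ extends to an isomorphic embedding, and $\|Sw_i-w_i\|\to0$ for every bounded block sequence $(w_i)$ in the span of $(z_t)$. Take $(w_i)$ from Proposition \ref{prp:key} and put $w_i'=Sw_i$. Then $(w_i')$ is a basic sequence in $Y$, and for some $\delta_K'\to0$,
\begin{equation}\label{eq:pert}
\bigg|\,\Big\|\sum b_iw_i'\Big\|-\|b\|_*\bigg|\le\delta_K'\sum|b_i|\qquad(\supp b\subseteq[K,\infty)).
\end{equation}

Let $(e_n)_{n\in\omega}$ be normalized and bimonotone. We use a version of the array by which \cite{HO} realizes $(e_n)$ in $c_0$. Choose functionals $(f_r)_{r\in\N}$ on $[(e_n)]$ with $\|e\|=\sup_r|f_r(e)|$ for all $e$, and put
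$$y_i^n=(f_1(e_n),\dots,f_i(e_n),0,0,\ldots)\in c_0.$$
Let $i_0<\dots<i_{m-1}$, and let $I\subseteq\{0,\dots,m-1\}$ be an interval. The $r$th coordinate of $\sum_{n\in I}a_ny^n_{i_n}$ is the value of $f_r$ on $\sum a_ne_n$, summed over the interval $\{n\in I:i_n\ge r\}$. By bimonotonicity,
\begin{equation}\label{eq:c0}
\max_{r\le i_0}\Big|f_r\Big(\sum_{n<m}a_ne_n\Big)\Big|\le\max_I\Big\|\sum_{n\in I}a_ny^n_{i_n}\Big\|_\infty\le\Big\|\sum_{n<m}a_ne_n\Big\|,
\end{equation}
and the left side tends to the right side as $i_0\to\infty$.

List the pairs $(n,i)\in\omega^2$ in order of increasing $n+i$. Choose integers $\iota(n,i)$, strictly increasing along this list, with $\|v_{\iota(n,i)}-y_i^n\|_\infty\le2^{-i}$. Put
$$x_i^n=w'_{\iota(n,i)}\big/\|w'_{\iota(n,i)}\|.$$
Each row, and each sequence $(x^n_{i_n})_{n<m}$ with $i_0<\dots<i_{m-1}$, is a subsequence of the normalization of $(w_i')$. So the array is basic. By \eqref{eq:pert}, $\|w'_{\iota(n,i)}\|\to1$ as $i\to\infty$ for each $n$. By \eqref{eq:pert} and \eqref{eq:c0}, the array generates $(e_n)$. Thus $Y$ is universal.

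Finally, let $Y$ and $Z$ be two subspaces, and let $i_1<i_2<\cdots$ be the indices $i$ for which $v_i$ is the first unit vector of $c_0$. Apply Proposition \ref{prp:key} to block subspaces approximating $Y$ and $Z$ as above. We obtain \eqref{eq:pert} with $w'_{i_r}\in Y$ for even $r$ and $w'_{i_r}\in Z$ for odd $r$. Fix $n$ and put
$$y=\sum_{l=r+1}^{r+n}w'_{i_{2l}}\in Y,\qquad z=\sum_{l=r+1}^{r+n}w'_{i_{2l+1}}\in Z.$$
As $r\to\infty$, $\|y+z\|\to2n$ and $\|y-z\|\to1$. Since $n$ is arbitrary, $Y$ and $Z$ do not form a topological direct sum.
\end{proof}

\section{Chains of Asymptotic Models}

Problem (5.2.5) of \cite{HO} asks whether every space $X_0$ admits a finite chain $X_0,X_1,\dots,X_n$, each term an asymptotic model of the one before, with $X_n$ isomorphic to $c_0$ or some $\ell_p$. For spreading models the answer is negative \cite{AKT}. For a single step with asymptotic models it is negative by \cite{HO}, where the space of \cite{OS95} is used. We use a slight variant of that space. The point is to isolate the inequalities behind the argument of \cite{OS95} in a form that passes to asymptotic models.

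\begin{thm}\label{thm:chain}
There is a reflexive space $X_0$ such that, whenever $X_{i+1}$ is an asymptotic model of $X_i$ for all $i<n$, the space $X_n$ contains no isomorph of $c_0$ or of any $\ell_p$, $1\le p<\infty$.
\end{thm}

\begin{proof}
Fix integers $N_k$, $k\in\N$, such that $\theta_k=1/\log_2(1+N_k)$ satisfies $\sum\theta_k\le\frac1{10}$. Let $\cC$ be the class of spaces with an unconditional basis for which there are a constant $D$ and seminorms $p_0,p_1,\ldots$ on the finitely supported vectors such that, for all $x$ and all $x_1<\dots<x_n$,
\begin{itemize}
\item[(C1)] $\|x\|^2=\sum_{k\ge0}p_k(x)^2$,
\item[(C2)] $p_0(\sum x_i)^2\le D\sum\|x_i\|^2$,
\item[(C3)] $p_k(\sum x_i)\le\theta_k(n+N_k)\max\|x_i\|$ for $k\ge1$,
\item[(C4)] $\|\sum x_i\|\ge\theta_k\sum\|x_i\|$ if $n=N_k$.
\end{itemize}

{\sc The class is non-empty.} There is a $1$-unconditional norm on $c_{00}$ satisfying
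$$\|x\|^2=\|x\|_\infty^2+\sum_{k\ge1}\Big(\theta_k\sup_{E_1<\dots<E_{N_k}}\sum_r\|E_rx\|\Big)^2,$$
where the $E_r$ are intervals. Indeed, iterating the right side from $\|\cdot\|_\infty$ gives an increasing sequence of norms bounded by $2\|\cdot\|_{\ell_1}$. Let $X_0$ be the completion. Take $p_0=\|\cdot\|_\infty$, and let $p_k$ be the $k$th bracket. Then (C1), (C2) and (C4) are immediate, and (C3) follows by the count in Lemma \ref{lem:easy}\,a).

{\sc No member contains $c_0$ or $\ell_p$.} Condition (C4) excludes $c_0$ and $\ell_p$ for $p>1$. If $\ell_1$ embeds, then by James's theorem \cite{J} there is a normalized block sequence $(x_i)_{i\in\omega}$ with $\|\sum a_ix_i\|\ge0.9\sum|a_i|$. Put $y_n=\frac1n\sum_{i=1}^nx_i$ and $P(x)=(p_k(x))_{k\ge0}\in\ell_2$. Then
$$1.8^2\le\|P(x_0)+P(y_n)\|_{\ell_2}^2\le2+2\langle P(x_0),P(y_n)\rangle.$$
By (C2) and (C3), $p_0(y_n)\to0$ and $\limsup_np_k(y_n)\le\theta_k$ for $k\ge1$. Since $\|P(y_n)\|_{\ell_2}\le1$, the scalar product has upper limit at most $\frac1{10}$, a contradiction. A space with an unconditional basis containing neither $c_0$ nor $\ell_1$ is reflexive \cite[Theorem 1.c.12]{LT}, so all members of $\cC$ are reflexive.

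{\sc The class is closed under taking asymptotic models.} Let $(x_i^n)$ generate the model $(e_n)$ of a member of $\cC$. By reflexivity the rows are weakly null, so $(e_n)$ is unconditional by Lemma \ref{lem:bidual}. After a perturbation tending to zero along each row, we may assume that the $x_i^n$ are finitely supported and $\min\supp x_i^n\to\infty$ as $i\to\infty$.

For $x=\sum_{n<m}a_ne_n$ write $\tilde x=\sum_{n<m}a_nx^n_{i_n}$. Let $\Lim$ denote the iterated limit $\lim_{i_0}\cdots\lim_{i_{m-1}}$ along a fixed free ultrafilter, so that $\|x\|=\Lim\|\tilde x\|$. Put $P_K(z)=(p_k(z))_{k>K}$, and define seminorms by
\begin{gather*}
q_k(x)=\Lim p_k(\tilde x)\quad(k\ge1),\qquad r(x)=\lim_{K\to\infty}\Lim\|P_K(\tilde x)\|_{\ell_2},\\
q_0(x)^2=\big(\Lim p_0(\tilde x)\big)^2+r(x)^2.
\end{gather*}
Conditions (C1), (C3) and (C4) pass to the limit, with $q_k$ in place of $p_k$.

To check (C2), let $x<y$. The limits over the variables of $\tilde y$ are taken first, and under them $P_K(\tilde y)$ tends weakly to $(q_k(y))_{k>K}$. Hence
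$$\Lim\langle P_K(\tilde x),P_K(\tilde y)\rangle\le\|x\|\Big(\sum_{k>K}q_k(y)^2\Big)^{1/2},$$
which tends to $0$ as $K\to\infty$. Since $P_K(\tilde x+\tilde y)\le P_K(\tilde x)+P_K(\tilde y)$ coordinatewise, we get $r(x+y)^2\le r(x)^2+r(y)^2$. By induction $r(\sum x_i)^2\le\sum\|x_i\|^2$ for successive $x_i$. So (C2) holds for $q_0$ with $D+1$ in place of $D$, and the theorem follows.
\end{proof}

\section{Odds and Ends}

\subsection{The Subspaces of $\X$}
By Theorems \ref{thm:quotient} and \ref{thm:main}, every subspace of $\X$ has $c_0$ as a quotient, so none is reflexive. A space with a boundedly complete basis and a separable dual contains a reflexive subspace \cite{JR}. Hence every subspace of $\X$ has a non-separable dual, although $\X$ does not contain $\ell_1$.

\subsection{Open Problems}\

(6.2.1) {\sl Is there a space with separable dual, not containing $c_0$, all of whose subspaces are universal?\/} By the preceding remarks it could not contain a boundedly complete basic sequence.

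(6.2.2) The proof of Theorem \ref{thm:quotient} uses only the single model $(s_n)$. {\sl If $X$ has an asymptotic model equivalent to $(s_n)$, is every normalized basic sequence equivalent to an asymptotic model of $X$?}

\end{document}
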